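\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\os}{os}
\DeclareMathOperator{\dist}{dist}
\newcommand{\uosc}{\mathop{\underline{\mathrm{osc}}}\nolimits}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On Finite Baire Index and Strong $D$-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Chaatit, Mascioni and Rosenthal that
functions of finite Baire index are strong $D$-functions. The semi-continuous
decomposition is written down by means of one integral, and the simple
approximants are obtained by rounding. The argument is valid on any metric space
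and gives Rosenthal's optimal bound $\|f\|_D\le(2n+1)\|f\|_\infty$ for functions
of index $n$. It also applies whenever the $\ep$-oscillation index is an
integrable function of $\ep$.
\end{abstract}

\maketitle

\section*{1. Introduction}
\setcounter{section}{1}\setcounter{theorem}{0}

Fix a non-empty metric space $K$; all functions are real-valued. A
\emph{$D$-function} is a difference of two bounded lower semi-continuous
functions on $K$. These form the space $DBSC(K)$, with the norm
\[
\|f\|_D=\inf\Bigl\{\sup_{x\in K}\sum_j|\varphi_j(x)| :
\varphi_j\text{ continuous},\ f=\sum_j\varphi_j\text{ pointwise}\Bigr\}.
\]
The one fact about this norm that we need is classical: if $u,v\ge0$ are bounded
and lower semi-continuous, then
\begin{equation}\label{baire}
\|u-v\|_D\le\|u+v\|_\infty .
\end{equation}
Indeed, the non-negative continuous functions
$x\mapsto\inf_y\,[u(y)+m\dist(x,y)]$ increase to $u$ as $m\to\infty$ (Baire's
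theorem; see \cite{H}). So $u$, and likewise $v$, is a pointwise sum of
non-negative continuous functions.

\begin{definition}
A function is simple if its range is finite. The class $SD(K)$ of strong
$D$-functions is the $\|\cdot\|_D$-closure of the simple $D$-functions.
\end{definition}

We use the oscillation sets of \cite{CMR}. For bounded $f$, put
\[
\uosc f(x)=\limsup_{y\to x}|f(y)-f(x)|,\qquad
\osc f(x)=\limsup_{y\to x}\,\uosc f(y),
\]
where $y=x$ is allowed in the upper limits. Thus $\osc f$ is upper
semi-continuous and $\uosc f\le\osc f$. For $t>0$, put $\os_0(f,t)=K$ and
\[
\os_{j+1}(f,t)=\{x\in L:\osc(f|L)(x)\ge t\},\qquad L=\os_j(f,t).
\]
These sets are closed and decrease with $j$. They also decrease as $t$ grows,
because restricting a function cannot increase its oscillation.

\begin{definition}
For bounded $f$, let $i(f,t)=\sup\{j:\os_j(f,t)\ne\emptyset\}$ and
$i(f)=\sup_{t>0}i(f,t)$. One says that $f$ has finite Baire index if
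$i(f)<\infty$.
\end{definition}

For compact $K$, Haydon, Odell and Rosenthal \cite[Proposition 2.7]{HOR} showed
that such a function is a uniform limit of simple $D$-functions with bounded
$D$-norms. Chaatit, Mascioni and Rosenthal \cite[Theorem 1.2]{CMR} then proved
the following, for separable $K$.

\begin{theorem}\label{main}
Every function of finite Baire index is a strong $D$-function.
\end{theorem}

Their proof is an induction on $n=i(f)$. It uses extension results for
differences of closed sets, the Hahn interposition theorem, a separate treatment
of continuous functions, and an infinite series of corrections at each step of
the induction. It gives $\|f\|_D\le(2^{n+1}-1)\|f\|_\infty$.

Rosenthal gave a second proof in \cite{R2}. There the best possible constant,
$2n+1$, is derived from the theory of transfinite oscillations (Theorem 3.2,
Lemma 3.6 and Corollary 3.8). Membership in $SD(K)$ is reached in Corollary 4.11,
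after a study of piecewise continuous functions, by means of the inequality
$i(f+g,t)\le i(f,t/2)+i(g,t/2)$, which is another theorem of \cite{CMR}.

Our proof needs none of these tools. From \eqref{baire} and Fatou's lemma, we
obtain Theorem \ref{main} in the following quantitative form.

\begin{theorem}\label{quant}
Let $f$ be bounded, with $i(f)\le n<\infty$.

\textup{(a)} $f\in DBSC(K)$ and $\|f\|_D\le(2n+1)\|f\|_\infty$.

\textup{(b)} For each $\ep>0$ there is a simple $D$-function $g$, with values in
$\ep\mathbb Z$, such that $\|f-g\|_\infty\le\ep$ and $\|f-g\|_D\le(6n+3)\ep$.
\end{theorem}

The idea is to replace the chain of sets $\os_j(f,t)$ by the function $d_t(x)$
that records how deep $x$ lies in the chain. Near any point, a jump of $f$ of
size $\delta$ forces $d_t$ to drop by at least $1$ for $t\le\delta$. So, in the
limit, $w=\int d_t\,dt$ drops by at least $\delta$, and $w\pm f$ are upper
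semi-continuous. This gives (a). The same estimate, applied to a rounding error
$f-g$, gives (b).

The argument uses only that $i(f,\cdot)$ is integrable, so it also yields the
next result, which we have not seen stated elsewhere.

\begin{theorem}\label{integral}
If $f$ is bounded and $\int_0^\infty i(f,t)\,dt<\infty$, then $f\in SD(K)$ and
\[
\|f\|_D\le\|f\|_\infty+\int_0^\infty i(f,t)\,dt .
\]
\end{theorem}

For comparison, the condition $\lim_{t\to0}t\,i(f,t)=0$ is necessary for
$f\in SD(K)$, but is not sufficient; see \cite[Theorem 1.4]{CMR} and the comments
following it.

\begin{remark}
Several ingredients come from earlier work. The passage from the upper
semi-continuity of $w\pm f$ to a bound on $\|f\|_D$, formula \eqref{uv} below, is
Rosenthal's (\cite[Theorem 3.5]{R1}, \cite[Theorem 3.2]{R2}). His $w$ is a
transfinite oscillation, a variant of an invariant of Kechris and Louveau
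\cite{KL}. The ranks used below are a form of the mind-change counters familiar
from the difference hierarchy (cf.\ \cite[\S7]{DDW}). Uniform approximation by
simple functions, at the price of doubling the length of a chain of closed sets,
occurs in \cite[\S2]{HOR}; see also \cite[\S3]{EKV}. What we add is the integral
formula for $w$, together with a rounding whose error that formula controls in
$D$-norm.
\end{remark}

\section*{Section 2.}
\setcounter{section}{2}\setcounter{theorem}{0}

We first isolate the property of the oscillation sets on which the proof rests.

\begin{definition}
Let $h:K\to\R$ and $t>0$. A function $r:K\to\{0,1,2,\dots\}$ is a $t$-rank for
$h$ if each $x\in K$ has a neighborhood in which every $y$ satisfies
\begin{equation}\label{rank}
r(y)<r(x),\qquad\text{or}\qquad r(y)=r(x)\ \text{ and }\ |h(y)-h(x)|<t .
\end{equation}
\end{definition}

\begin{lemma}\label{depth}
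Let $f$ be bounded, with $i(f,t)<\infty$ for all $t>0$. Then
\[
d_t(x)=\max\{j:x\in\os_j(f,t)\}
\]
is a $t$-rank for $f$. It is at most $i(f,t)$, and is non-increasing in $t$.
\end{lemma}

\begin{proof}
Let $j=d_t(x)$ and $L=\os_j(f,t)$. The point $x$ lies outside the closed set
$\os_{j+1}(f,t)$, and in particular $\uosc(f|L)(x)<t$. So $x$ has a neighborhood
$V$ that misses $\os_{j+1}(f,t)$, with $|f(y)-f(x)|<t$ for $y\in V\cap L$. The
first alternative of \eqref{rank} holds on $V\setminus L$, and the second on
$V\cap L$. The bound on $d_t$ is the definition of $i(f,t)$, and monotonicity in
$t$ is inherited from the sets $\os_j(f,t)$.
\end{proof}

The next lemma is our only norm estimate.

\begin{lemma}\label{norm}
Let $\|h\|_\infty\le M<\infty$, and let $N$ be integrable on $(0,2M)$. Suppose
that for $0<t<2M$ we are given $t$-ranks $r_t$ for $h$, non-increasing in $t$,
with $r_t\le N(t)$ on $K$. Then $h\in DBSC(K)$ and
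\[
\|h\|_D\le\lambda:=M+\int_0^{2M}N(t)\,dt .
\]
\end{lemma}

\begin{proof}
Put $w(x)=\int_0^{2M}r_t(x)\,dt$; the integrand is monotone, hence measurable.
Let $x_m\to x$ and $\delta_m=|h(x_m)-h(x)|$, so that $\delta_m\le2M$. Ranks are
integers, so for each fixed $t$, \eqref{rank} gives
\[
r_t(x_m)+\chi_{(0,\delta_m]}(t)\le r_t(x)\qquad\text{for all large }m .
\]
For every $m$, the left side is at most $N(t)+1$. Integrating in $t$ and applying
Fatou's lemma for upper limits, we get
\[
\limsup_{m\to\infty}\bigl(w(x_m)+|h(x_m)-h(x)|\bigr)\le w(x).
\]
Hence $w+h$ and $w-h$ are upper semi-continuous. Since $w+|h|\le\lambda$, the
bounded functions
\begin{equation}\label{uv}
u=\tfrac12(\lambda-w+h),\qquad v=\tfrac12(\lambda-w-h)
\end{equation}
are non-negative and lower semi-continuous. We have $u-v=h$ and
$u+v=\lambda-w\le\lambda$, so \eqref{baire} finishes the proof.
\end{proof}

Now we round $f$ to multiples of $\ep$, using a rank whose size does not depend
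on the number of values produced.

\begin{lemma}\label{round}
Let $f$ be bounded, and let $r\le n$ be an $(\ep/2)$-rank for $f$. There are a
simple function $g:K\to\ep\mathbb Z$ with $\|f-g\|_\infty\le\ep$, and a function
$\rho:K\to\{0,\dots,2n+1\}$, such that each $x\in K$ has a neighborhood in which
every $y$ satisfies
\begin{equation}\label{exact}
\rho(y)<\rho(x),\qquad\text{or}\qquad \rho(y)=\rho(x)\ \text{ and }\ g(y)=g(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $A(x)$ be the set of integers $k$ such that $|f-k\ep|<\ep$ on some relatively
open neighborhood of $x$ in the level set $\{y:r(y)=r(x)\}$. By \eqref{rank},
$A(x)$ contains any integer nearest to $f(x)/\ep$. Each of its members satisfies
$|k-f(x)/\ep|<1$. So $A(x)$ has one or two members. Put
\[
g(x)=\ep\min A(x),\qquad \rho(x)=2r(x)+2-\#A(x).
\]
Then $|f-g|<\ep$, so $g$ is bounded and therefore simple. Also
$2r\le\rho\le2r+1$.

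Let $y$ be sufficiently close to $x$; then $r(y)\le r(x)$. If $r(y)<r(x)$, then
$\rho(y)<\rho(x)$. If $r(y)=r(x)$, then $y$ lies in the one or two relatively
open sets that witness membership in $A(x)$, and so $A(y)\supset A(x)$. If this
inclusion is proper, then $\rho(y)<\rho(x)$. Otherwise $\rho(y)=\rho(x)$ and
$g(y)=g(x)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{quant}]
For (a), apply Lemma \ref{norm} to $f$ with the ranks $d_t\le n$ of Lemma
\ref{depth} and $M=\|f\|_\infty$.

For (b), take $g$ and $\rho$ from Lemma \ref{round}, with $r=d_{\ep/2}$. By
\eqref{exact}, $\rho$ is a $t$-rank for $g$ for every $t$, so $g$ is a
$D$-function by Lemma \ref{norm}. Moreover, $d_t+\rho$ is a $t$-rank for $f-g$.
Indeed, at $y$ near $x$ neither summand exceeds its value at $x$. So either the
sum drops or both summands are unchanged, and in the latter case $g(y)=g(x)$ and
$|f(y)-f(x)|<t$. Since $d_t+\rho\le3n+1$, Lemma \ref{norm} with $M=\ep$ gives
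\[
\|f-g\|_D\le\ep+2\ep(3n+1)=(6n+3)\ep .
\]
Letting $\ep\to0$ shows that $f\in SD(K)$.
\end{proof}

\begin{remark}
Theorem 2.6 of \cite{CMR} is stated for bounded $f$ that vanish off an open set
$U$ and satisfy $i(f|U)\le n$. Theorem \ref{quant} holds for these too, with the
same constants. One carries out the proof on $U$ and extends all the functions by
zero. The functions \eqref{uv} are non-negative, so they remain lower
semi-continuous.
\end{remark}

\begin{proof}[Proof of Theorem \ref{integral}]
The function $i(f,\cdot)$ is non-increasing and integrable, hence finite
everywhere on $(0,\infty)$. Lemmas \ref{depth} and \ref{norm}, with
$N(t)=i(f,t)$, give the bound on $\|f\|_D$. Choose $g$ and $\rho$ as in the
preceding proof. This time $d_t+\rho\le i(f,t)+2i(f,\ep/2)+1$, so
\[
\|f-g\|_D\le3\ep+4\ep\,i(f,\ep/2)+\int_0^{2\ep}i(f,t)\,dt
\le3\ep+9\int_0^{2\ep}i(f,t)\,dt .
\]
Here we used $\frac\ep2\,i(f,\ep/2)\le\int_0^{\ep/2}i(f,t)\,dt$. The right side
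tends to $0$ with $\ep$.
\end{proof}

\end{document}
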